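# Global output feedback stabilization of the Korteweg–de Vries equation with one boundary input and one boundary measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marx and Cerpa stabilized the KdV equation on an interval for small initial data, using the input $u(t,0)$ and the measurement $u(t,L)$. We remove the smallness assumption for the same system, input and measurement. A single output feedback drives every $L^2$ initial state to zero faster than any exponential. The main step is a large-data a priori estimate, obtained from a spectral comparison principle and the Miura transform.

## 1. Known and new results

Fix $L>0$, write $\|\cdot\|$ for the $L^2$ norm in space, and consider

$$
\begin{cases}
u_t+u_x+u_{xxx}+uu_x=0,& 0<x<L,\\
u(t,0)=\kappa(t),\quad u_x(t,L)=u_{xx}(t,L)=0,\\
u(0,\cdot)=u_0,\qquad y(t)=u(t,L).
\end{cases}\tag{1}
$$

**Known results.** Marx and Cerpa [MC] show that for each $\lambda>0$ there is an output feedback giving decay at rate $\lambda$, provided $\|u_0\|\le r(\lambda)$. Their design builds on the local state feedback of Cerpa and Coron [CC]. They leave semi-global stabilization and global output feedback stabilization open.

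For other boundary conditions, there are output feedbacks for the linearized equation [BÖ] and local finite-time state feedbacks [X, N]. The large-data results I know use interior damping [P, RZ], an additional interior control [Ch], or three boundary controls [CRZ].

For (1), even global existence is an obstacle, because the energy identity contains the term $-\frac23u(t,L)^3$, which has no sign. Global existence is known for small data [CG, RUZ], and the large-data question is posed in [RUZ, CSZ]. I know of no previous large-data stabilization result for (1), even by state feedback or open-loop control.

**New results.**

**Theorem 1.** For every $L>0$ there is an output feedback, in which $\kappa(t)$ depends only on $y|_{(0,t)}$, with the following property. For every $u_0\in L^2(0,L)$ the closed loop has a unique global solution, and for all $\lambda,R>0$,

$$
\|u(t)\|+|\kappa(t)|\le C(L,\lambda,R)\,e^{-\lambda t}\|u_0\|\qquad(t\ge0,\ \|u_0\|\le R).
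$$

The feedback depends on neither $\lambda$ nor $R$.

The key fact is that a large negative constant input prevents blow-up and attracts any prescribed ball.

**Theorem 2.** For every $R>0$ there is $a_R<0$ with the following property. If $\kappa\equiv a\le a_R$ and $\|u_0\|\le R$, the solution of (1) is global and $\|u(t)-a\|\le Ce^{-\gamma t}$. The constants $C,\gamma>0$ depend only on $L,R,a$.

**Corollary 3.** For all $R,\delta>0$ there are $T$ and a single step function $\kappa$ on $[0,T]$ such that all solutions with $\|u_0\|\le R$ exist on $[0,T]$, are uniformly bounded in $L^2$, and satisfy $\|u(T)\|\le\delta$.

The feedback in Theorem 1 is a switching law that uses exact measurements. No robustness to noise is claimed, and the constants are not explicit. Global existence for large data with $\kappa\equiv0$ is not decided here.

## 2. Preliminaries

Let

$$
X_T=C([0,T];L^2)\cap L^2(0,T;H^1),\qquad
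\mathcal V=\{v\in H^3:v(0)=v'(L)=v''(L)=0\},
$$

and let $A_a=-\partial_x^3-(1+a)\partial_x$ with domain $\mathcal V$.

We use the standard linear theory [RUZ, §2]. For $b\in X_T$, the solution of $z_t+z_{xxx}+(bz)_x=g$ with the boundary conditions of $\mathcal V$ satisfies

$$
\|z\|_{X_T}\le C(T,\|b\|_{X_T})\big(\|z(0)\|+\|g\|_{L^1L^2}\big).\tag{2}
$$

Also $\|(bz)_x\|_{L^1L^2}\le CT^{1/4}\|b\|_{X_T}\|z\|_{X_T}$ for $T\le1$.

Our inputs are piecewise $C^1$. On each piece, $v=u-\kappa$ is the mild solution of $v_t=A_0v-(\kappa+v)v_x-\kappa'$, and $u$ is continuous in $L^2$ across the jumps of $\kappa$. The contraction principle gives the usual consequences:

- There is a unique maximal solution, and it continues as long as $\|u\|$ stays bounded.
- For a given input, a bound on $\sup_{[0,T]}\|u\|$ bounds $\|u\|_{X_T}$, and $\|y\|_{L^4(0,T)}\le C\|u\|_{X_T}$.
- Bounded solutions depend Lipschitz continuously, in $X_T$, on $(u_0,\kappa)\in L^2\times C^1$.
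- For small $(u_0,\kappa)$, the solution exists on $[0,T]$ and differs from the linearized solution by a quadratic error in $X_T$.

The energy inequality is

$$
\tfrac{d}{dt}\|v\|^2\le-(y-\kappa)^2\big(1+\tfrac\kappa3+\tfrac{2y}3\big)+2\sqrt L\,|\kappa'|\,\|v\|.
$$

Integrating it, with supremum and variation taken over $[t_0,t]$, gives

$$
\|u(t)\|\le\|u(t_0)\|+2\sqrt L\,(\sup|\kappa|+\operatorname{Var}\kappa)
+\Big(\int_{t_0}^t(y-\kappa)^2(1+|\kappa|+|y|)\Big)^{1/2}.\tag{3}
$$

We also use **unique continuation**. Let $z$ solve $z_t+z_{xxx}+bz_x=0$ on a product $I\times J$ of open intervals. Suppose that $z$ vanishes on $I\times J'$ for a nonempty open $J'\subset J$. Then $z=0$ in either of two cases:

- $b$ is constant and $z$ is a distribution (Holmgren's theorem [H, §8.6]);
- $b$ is locally bounded and $z\in L^2_{\rm loc}(I;H^3_{\rm loc}(J))$ (Saut–Scheurer [SS]).

**Lemma 4.** If $\kappa\equiv a$ and $u\in X_T$ solves (1), then $v=u-a$ belongs to $C^1((0,T);L^2)\cap C((0,T);\mathcal V)$. The same holds for the linearized equation.

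*Proof.* The quotients $z=(u(\cdot+\tau)-u)/\tau$ are bounded in $L^2H^{-2}$, because $u_t$ lies in that space. The function $t^3z$ solves the linear problem above with $b=1+\frac12(u(\cdot+\tau)+u)$, source $g=3t^2z$ and zero initial value. By (2) and interpolation,

$$
\|t^3z\|_{X_{T-\tau}}\le C\|t^2z\|_{L^2L^2}\le C\|t^3z\|_{L^2H^1}^{2/3}\|z\|_{L^2H^{-2}}^{1/3}.
$$

Hence $v\in H^1_{\rm loc}((0,T);H^1)$. It follows that $vv_x\in H^1_{\rm loc}((0,T);L^2)$ and that $v(t)\in\mathcal V$ for almost every $t$. Starting from such a time, the regularity theorem for inhomogeneous semigroup equations gives the claim. ∎

When $1+a=-\nu^2$ with $\nu\ge0$, put $\beta(x)=\int_0^xe^{\nu x'}dx'$. Integration by parts gives

$$
\frac d{dt}\int\beta v^2=-3\int e^{\nu x}v_x^2-\nu\,v(t,L)^2-2\int\beta v^2v_x.\tag{4}
$$

**Lemma 5.** For every compact $I\subset\mathbb R$ there are $r,C,\gamma>0$ such that $\kappa\equiv a\in I$ and $\|u_0-a\|\le r$ imply $\|u(t)-a\|\le Ce^{-\gamma t}\|u_0-a\|$.

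*Proof.* The operator $e^{tA_a}$ is compact for $t>0$. Indeed, by (2), any bounded sequence of orbits is bounded in $H^1$ at suitable times $t_n\le t/2$, and one extracts convergent subsequences of these times and states.

Let $A_av=\Lambda v$ with $\operatorname{Re}\Lambda\ge0$. If $1+a>0$, then

$$
2\operatorname{Re}\Lambda\,\|v\|^2=-|v'(0)|^2-(1+a)|v(L)|^2.
$$

So all Cauchy data of $v$ vanish at $L$, and $v=0$. If $1+a\le0$, the linear version of (4) gives $v=0$. Thus $e^{tA_a}$ is exponentially stable for every $a$.

Given $a_0$, choose $T$ with $\|e^{TA_{a_0}}\|\le\frac14$. Treating $(a-a_0+v)v_x$ as a perturbation gives $\|v\|_{X_T}\le C\|v(0)\|$ and $\|v(T)\|\le\frac12\|v(0)\|$ when $|a-a_0|+\|v(0)\|$ is small. Iterate, and cover $I$ by finitely many such neighbourhoods. ∎

## 3. A spectral comparison principle

In Sections 3–5, $\|u_0\|\le R$ and $\ell$ is a large parameter. Set

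$$
\mu=\ell/L,\qquad\varepsilon=\ell e^{-\ell},\qquad\kappa\equiv a=-1-\mu^2(1-\varepsilon).
$$

As $\ell\to\infty$, this covers all sufficiently negative $a$. The function

$$
w(t,s)=-\mu^{-2}\big(1+u(\mu^{-3}t,\,L-s/\mu)\big),\qquad0<s<\ell,
$$

solves

$$
w_t=w_{sss}-ww_s,\qquad w_s(t,0)=w_{ss}(t,0)=0,\qquad w(t,\ell)=1-\varepsilon.
$$

We take $\ell\ge L^3(R+\sqrt L)^2$, so that $\|w(0,\cdot)\|\le1/\ell$.

In these three sections, $c,C>0$ are absolute constants, and $o(1)$ denotes a quantity tending to $0$ as $\ell\to\infty$, uniformly in $t$ and $u_0$. Spatial integrals are over $(0,\ell)$. Define

$$
U=w-1,\qquad\phi=e^{-s}(1-e^{s-\ell})^2,\qquad
\sigma=-\phi'=2e^{-\ell}\sinh(\ell-s),\qquad H=\int\sigma U^2.
$$

For $h\in\mathbb R$, consider the quadratic form

$$
Q_{t,h}(\eta)=\int\Big[\eta'^2+\Big(\frac{w(t,s)}6+\frac{h^2}3\Big)\eta^2\Big]-h\,\eta(0)^2,
\qquad\eta\in H^1,\ \eta(\ell)=0.
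$$

Put $h_0=\ell^{-1/2}$ and $h_1=\frac12-\varepsilon$.

**Lemma 6.** There is a constant $C_\ell$ such that, as long as the solution exists, $Q_{t,-h_0}$ and $Q_{t,h(t)}$ are positive definite, where

$$
h(t)=\min\Big\{h_1,\ -h_0+\int_0^te^{-C_\ell(1+H)}\,dt'\Big\}.
$$

*Proof.* Let $h$ denote either $h(t)$ or the constant $-h_0$. Then $|h|\le h_1$, and the left derivative satisfies $0\le h'\le e^{-C_\ell(1+H)}$. At $t=0$ the form is positive definite, because $h_0^2/3>\ell^{-4/3}$ and

$$
\tfrac16\int|w|\eta^2\le\ell^{-1}\|\eta\|^{3/2}\|\eta'\|^{1/2}\le\|\eta'\|^2+\ell^{-4/3}\|\eta\|^2.
$$

The lowest eigenvalue is continuous in $t$. Suppose it first vanishes at $t_*>0$, and put $V=w/6$ and $z=h^2/3$. At $t_*$ there is a null vector $\psi$ with

$$
\psi''=(V+z)\psi,\qquad\psi'(0)=-h\psi(0),\qquad\psi(\ell)=0,\qquad\psi'(\ell)=1.
$$

The classical squared-eigenfunction identity associated with the Lax pair [La] reads $V_t\psi^2=(V_{sss}-6VV_s)\psi^2=\Phi_s$, where

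$$
\Phi=V_{ss}\psi^2-2V_s\psi\psi'+(4z-2V)\big((V+z)\psi^2-\psi'^2\big).
$$

It is checked by differentiation. Since $\psi'(0)^2=3z\psi(0)^2$, the contribution of $s=0$ is a perfect square:

$$
\int V_t\psi^2=\tfrac13(1-\varepsilon-4h^2)+2\big(V(t_*,0)-2z\big)^2\psi(0)^2\ge\tfrac\varepsilon3.
$$

Gronwall's inequality gives $\|\psi\|_\infty\le\ell\exp\int(\ell-s)|V+z|$. Since $\ell-s\le e^\ell\sigma$, the exponent is at most $Ce^\ell(1+H)$. So for $C_\ell$ large, the left derivative of $t\mapsto Q_{t,h}(\psi)$ at $t_*$ is at least

$$
\varepsilon/3-h'(\ell+1)\|\psi\|_\infty^2>0.
$$

This is impossible, because that function is positive before $t_*$ and zero at $t_*$. ∎

## 4. A Lyapunov inequality

Fix a smooth nonincreasing function $\theta$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. Set

$$
\zeta=\theta(s/\ell)^{12},\qquad\chi=e^{-s}\zeta,\qquad\omega=-\chi',\qquad\langle g\rangle=\int\omega g.
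$$

Then $0\le\chi\le\omega$ and $\langle1\rangle=\omega(0)=1$. Also $e^{-s}\le2\sigma$ on $[0,\ell/2]$. Direct calculation gives

$$
\begin{gathered}
\omega\le(1+o(1))\sigma,\qquad|\omega-\chi|+|\omega-\omega''|\le C\ell^{-1}\sigma,\\
|\omega+\omega'|\le C\ell^{-1}e^{-s}\zeta^{5/6},\qquad\int(\omega-\phi)^2/\sigma=o(1).
\end{gathered}\tag{5}
$$

For the last estimate, use $|\omega-\phi|\le2e^{-\ell}$ on $[0,\ell/4]$, and $\omega,\phi\le C\sigma$ elsewhere.

Write $g_-=\max(-g,0)$, and define

$$
F=\int\big(\chi U^2+\tfrac83\phi U\big),\qquad G=\langle U_s^2\rangle,\qquad E=G+H,
$$

$$
Y=U(t,0),\qquad f=w(t,0)_-\le|Y|.
$$

The function $\eta=\sqrt\phi$ satisfies $\eta''=\eta/4$, so $\int(\eta'^2+\eta^2/4)=-\eta(0)\eta'(0)\le\frac12$. Thus, for $|h|\le\frac12$,

$$
Q_{t,h}(\sqrt\phi)\le\tfrac12-h(1-e^{-\ell})^2+\tfrac16\int\phi U.
$$

Lemma 6 therefore gives

$$
F\ge\int\chi U^2-16\ \text{ always},\qquad F\ge-32\varepsilon\ \text{ once }h(t)=h_1.\tag{6}
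$$

By (6) and the trace inequality on $(0,1)$,

$$
Y^2\le CE\ \text{ always},\qquad Y^4\le C(1+E)\ \text{ if }F\le0.\tag{7}
$$

We next use the Miura transform [Mi] to turn positivity of $Q_{t,-h_0}$ into a bound on the negative part of $w$.

**Lemma 7.** For $t>0$,

$$
\langle w_-^3\rangle\le\tfrac32(G+f^2)+o(1)E,\tag{8}
$$

$$
\langle w_-^3+\tfrac16w_-^2\rangle\le\tfrac53G+f^2+\tfrac1{90}+o(1)E.\tag{9}
$$

*Proof.* Let $\tilde w=w+6h_0^2$, and solve $\psi''=\tilde w\psi/6$ with $\psi(0)=1$, $\psi'(0)=h_0$. If $\psi(s_0)=0$, then $Q_{t,-h_0}(\psi1_{[0,s_0]})\le0$, contradicting Lemma 6. So $M=6\psi'/\psi$ is defined on $[0,\ell]$, and

$$
M'=\tilde w-M^2/6,\qquad M(0)=6h_0.
$$

Put $d=(M')_-$. Then $d\ge\tilde w_-$ and $d(0)=f$.

*Step 1: the cutoff error.* We claim that

$$
\int e^{-s}\zeta^{2/3}d^2\le\langle d^3\rangle+CH.\tag{10}
$$

Let $M_*=(6+36h_0^2)^{1/2}$, so that $M'=U+(M_*^2-M^2)/6$. The function $\rho=\min\{1,\operatorname{dist}(M,[0,M_*])\}$ satisfies $\rho(0)=0$ and $\rho'\le|U|$ almost everywhere. Integrating $(e^{-s}\rho^2)'\le e^{-s}(2\rho|U|-\rho^2)$ gives

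$$
\int_0^{\ell/2}e^{-s}\rho^2\le4\int_0^{\ell/2}e^{-s}U^2\le8H.
$$

Where $\rho<1$ we have $d\le|U|+2\rho$. Where $\rho=1$ we have $\zeta^{2/3}d^2\le\zeta d^3+\rho^2$. This proves (10).

*Step 2: an identity.* Let $N=M+m$, with $m$ constant. On $\{d>0\}$ we have $M'=-d$ and $d'=-w_s-Md/3$. Hence

$$
(Nd^2)'=-d^3-\tfrac23MNd^2-2Nd\,w_s.
$$

Multiplying by $\omega$ and integrating by parts, we obtain

$$
\big\langle d^3+N(1+\tfrac23M)d^2\big\rangle=(m+6h_0)f^2-2\langle Nd\,w_s\rangle+\int(\omega+\omega')Nd^2.
$$

Fix $p>0$. Young's inequality and (5) give

$$
2|Nd\,w_s|\le(p-\ell^{-1})N^2d^2+\frac{w_s^2}{p-\ell^{-1}},\qquad
|(\omega+\omega')N|\le\ell^{-1}\big(\omega N^2+Ce^{-s}\zeta^{2/3}\big).
$$

Using (7) and (10), we conclude that

$$
\Big\langle d^2\big[d+(1-\tfrac23m)N+(\tfrac23-p)N^2\big]\Big\rangle
\le mf^2+\frac Gp+o(1)\big(E+\langle d^3\rangle\big).\tag{11}
$$

*Step 3: two choices of parameters.* For $(m,p)=(\frac32,\frac23)$ the square bracket equals $d$. Hence

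$$
\langle d^3\rangle\le\tfrac32(G+f^2)+o(1)E\le CE.
$$

This gives (8) with $\tilde w_-$ in place of $w_-$.

For $(m,p)=(1,\frac35)$ the bracket is $B=d+\frac13N+\frac1{15}N^2\ge d-\frac5{12}$. So everywhere

$$
d^2B\ge-\tfrac4{27}\big(\tfrac5{12}\big)^3>-\tfrac1{90}.
$$

Where $\tilde w<0$ we have $d=\tilde w_-+(N-1)^2/6$, so $B=\tilde w_-+\frac16+\frac7{30}N^2$. Therefore $d^2B\ge\tilde w_-^3+\frac16\tilde w_-^2-\frac1{90}$ everywhere. This gives (9) with $\tilde w_-$ in place of $w_-$.

Finally, $0\le w_-^k-\tilde w_-^k\le C\ell^{-1}U^2$ for $k=2,3$. So replacing $\tilde w_-$ by $w_-$ costs only $o(1)E$. ∎

**Proposition 8.** For $\ell$ large, at every $t>0$ with $F(t)\le0$,

$$
F'\le-cE+CF^2.
$$

*Proof.* We have $U_t=U_{sss}-U_s-UU_s$ and $U(t,\ell)=-\varepsilon$. Also $\phi(\ell)=\phi'(\ell)=0$ and $\phi''-\phi=2e^{-\ell}$. Integration by parts gives

$$
\frac d{dt}\int\chi U^2=\tfrac23Y^3-3G-\tfrac23\langle U^3\rangle-\int(\omega-\omega'')U^2,
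$$

$$
\frac d{dt}\int\phi U=\tfrac12\phi(0)Y^2-\tfrac12H-2e^{-\ell}(Y+\varepsilon).
$$

Here $\phi(0)\le1$, and the choice of $\varepsilon$ ensures $-e^{-\ell}(Y+\varepsilon)\le Y^2/\ell$. Put $P(U)=\frac23U^2(U+2)$. By (5) and (7), $F'\le-D+o(1)E$, where

$$
D=3G+\langle P(U)\rangle-P(Y)+\tfrac43\big(H-\langle U^2\rangle\big).
$$

It suffices to show that $D\ge cE-CF^2$. Note that $H-\langle U^2\rangle\ge-o(1)E$ by (5).

*Two lower bounds for $D$.* If $w\ge0$, then $P(U)\ge\frac23U^2$. If $w=-n<0$, then

$$
P(U)+\tfrac45n^3=\tfrac2{81}(n-3)^2(5n+3)+\tfrac4{405}n^3,
$$

$$
P(U)+\tfrac65\big(n^3+\tfrac16n^2\big)-\tfrac13U^2=\tfrac1{15}\big(1+4(n-1)^2(2n+1)\big).
$$

The first right-hand side is a cubic that is positive on $[0,\infty)$. Hence there is an absolute $c_0\in(0,\frac23]$ such that, for all real $w$,

$$
P(U)+\tfrac45w_-^3\ge c_0U^2,\qquad P(U)+\tfrac65\big(w_-^3+\tfrac16w_-^2\big)\ge\tfrac13U^2.
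$$

Combining these with (8) and (9), respectively, yields

$$
D\ge\tfrac95G+c_0H-P(Y)-\tfrac65f^2-o(1)E,\tag{12}
$$

$$
D\ge G+\tfrac13\langle U^2\rangle-P(Y)-\tfrac65f^2-\tfrac1{75}-o(1)E.\tag{13}
$$

*Case 1: $E$ is large.* By (7), $P(Y)+\frac65f^2\le C(1+E)^{3/4}$. So (12) gives $D\ge c_0E/2$ whenever $E\ge E_0$, for an absolute constant $E_0$.

In the remaining cases $E\le E_0$. Then (5) gives

$$
\tilde F:=\langle U^2+\tfrac83U\rangle=F+o(1)\sqrt E.
$$

*Case 2: $E\le E_0$ and $w(t,0)\ge0$.* Here $f=0$. Integration by parts gives

$$
\tilde F=Y^2+\tfrac83Y+2\int\chi\,(U+\tfrac43)U_s.
$$

Since $F\le0$, we have $\langle(U+\frac43)^2\rangle=\frac{16}9+\tilde F\le\frac{16}9+o(1)$. By Cauchy–Schwarz,

$$
|Y^2+\tfrac83Y|\le\tfrac83\sqrt G+|F|+o(1)\sqrt E.
$$

Now $P(Y)=\frac14(Y^2+\frac83Y)^2-\frac14Y^2(Y+\frac43)^2$, and $\frac{16}9<1.79$. Therefore

$$
P(Y)\le1.79\,G+CF^2+o(1)E.
$$

As $1.79<\frac95$, (12) gives the claim.

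*Case 3: $E\le E_0$ and $w(t,0)<0$.* Here $Y=-1-f$, and $\langle U\rangle=Y+\int\chi U_s\le Y+\sqrt G$. Hence

$$
G+\tfrac13\langle U^2\rangle=G+\tfrac13\tilde F-\tfrac89\langle U\rangle\ge\tfrac13\tilde F+\tfrac89(1+f)-\tfrac{16}{81}.
$$

Since $P(Y)=\frac23(1+f-f^2-f^3)$, (13) gives

$$
D\ge\big(\tfrac2{81}-\tfrac1{75}\big)+f\big(\tfrac29-\tfrac8{15}f+\tfrac23f^2\big)+\tfrac13F-o(1).
$$

The first term exceeds $\frac1{100}$, and the quadratic in $f$ has negative discriminant. Thus

$$
D\ge\tfrac1{200}-CF^2\ge\frac{E}{200E_0}-CF^2.\qquad∎
$$

## 5. Proofs of Theorem 2 and Corollary 3

*Global existence.* Initially $F=-\frac53+o(1)<0$. While $F\le0$, Proposition 8 and (6) give $F'\le-CF$, so $F$ stays negative. Integrating Proposition 8 and using (6) and (7), we get

$$
\int_0^T(E+Y^4)\,dt\le C(1+T).\tag{14}
$$

By (3), the solution is global. It is bounded in $L^2$ on bounded time intervals, uniformly for $\|u_0\|\le R$.

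*Approach to the constant.* By (14) and Jensen's inequality, for $T\ge1$,

$$
\int_0^Te^{-C_\ell(1+H)}\,dt\ge Te^{-C_\ell(1+2C)}.
$$

So $h(t)=h_1$ for all $t\ge T_1$, where $T_1$ depends only on $\ell$. By (6), $-32\varepsilon\le F<0$ from then on. Integrating Proposition 8 over $[T_1,T_1+1/\varepsilon]$ gives $\int E\,dt\le C\varepsilon$. Hence $H(t_2)\le C\varepsilon^2$ at some time $t_2$ in that interval.

*Convergence.* The function $v(t,x)=-U(t,\ell-x)-\varepsilon$ solves

$$
v_t+v_{xxx}-\nu^2v_x+vv_x=0,\qquad\nu=\sqrt{1-\varepsilon}\in[\tfrac12,1],
$$

with the boundary conditions of $\mathcal V$ on $(0,\ell)$. So (4) applies to it. Put $Z=\int\beta v^2$ and $\Gamma=\int e^{\nu x}v_x^2$. Since $\beta(x)\le e^x-1\le e^\ell\sigma(\ell-x)$,

$$
Z(t_2)\le2e^\ell\big(H(t_2)+\varepsilon^2\big)\le C\ell^2e^{-\ell}\le\tfrac14.
$$

We have $\|v\|_\infty^2\le2\Gamma$ and $\beta\le2e^{\nu x}$, so (4) gives $Z'\le-(3-4\sqrt Z)\Gamma$. Thus $Z'\le-\Gamma$ after $t_2$, and

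$$
\int_{t_2}^\infty\|v\|_\infty^2\,dt\le\tfrac12.
$$

Therefore $u$ enters the ball of Lemma 5 around $a$ within a time that is bounded uniformly in $u_0$. Lemma 5 completes the proof of Theorem 2. ∎

For Corollary 3 we move along the constant equilibria, as in the quasi-static method of Coron and Trélat [CT]. Take $r$ from Lemma 5 for $I=[a_R,0]$. Choose finitely many levels from $a_R$ to $0$, spaced at most $r/(2\sqrt L)$ apart. Hold each level long enough that all the solutions are within $\min(r/2,\delta)$ of it. Theorem 2 provides a uniform holding time for the first level, and Lemma 5 does so for the others. ∎

## 6. The output feedback

Constants may now depend on $L$.

### 6.1. Sampled feedback and detectability

**Lemma 9.** For each integer $i\ge1$ there are a constant $C_i$ and a finite-rank linear map $K_i:L^2(0,1)\to C_c^\infty(1,2)$, with $\|K_ig\|_{C^1}\le C_i\|g\|_{L^2}$, such that the following holds. If $\|u_0\|\le1/C_i$, then the input

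$$
\kappa=0\ \text{ on }[0,1],\qquad\kappa=K_i(y|_{(0,1)})\ \text{ on }[1,2]
$$

gives

$$
\|u(2)\|\le8^{-i}\|u_0\|,\qquad
\sup_{[0,2]}\big(\|u\|+|\kappa|\big)+\|y\|_{L^3(0,2)}\le C_i\|u_0\|.
$$

*Proof.* For the linearized system, $y|_{(0,1)}=\mathcal Ou_0$ and $u(2)=e^{2A_0}u_0+\mathcal B\kappa$, where

$$
(\mathcal Ou_0)(t)=(e^{tA_0}u_0)(L),\qquad
\mathcal B\kappa=-\int_1^2\kappa'(t)\,e^{(2-t)A_0}1\,dt.
$$

If $\mathcal Ou_0=0$, extend the solution by zero to $x>L$. Holmgren's theorem gives $u_0=0$. Hence $\mathcal O^*$ has dense range.

Suppose $z_0$ is orthogonal to the range of $\mathcal B$, and let $z(t)=e^{tA_0^*}z_0$. Then $(z(t),1)_{L^2}$ is constant on $(0,1)$. For $\varphi\in C_c^\infty(-\infty,L)$ we have $\varphi-\varphi(0)\in\mathcal V$, so

$$
\tfrac d{dt}(z,\varphi)_{L^2}=-(z,\varphi'''+\varphi')_{L^2}.
$$

Thus $z$, extended by zero to $x<0$, solves $z_t=z_{xxx}+z_x$ in distributions. Holmgren's theorem gives $z_0=0$. Hence $\mathcal B$ has dense range.

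The compact operator $e^{2A_0}$ is a norm limit of finite sums $\sum_k(\cdot,e_k)g_k$. Approximate each $e_k$ in the range of $\mathcal O^*$, and each $-g_k$ in the range of $\mathcal B$. This produces a finite-rank $K_i$ with

$$
\|e^{2A_0}+\mathcal BK_i\mathcal O\|\le\tfrac12\,8^{-i}.
$$

The nonlinear error is $O(\|u_0\|^2)$, so it suffices to take $C_i$ large. ∎

The next lemma is a compactness–uniqueness argument of the kind used in [P, RZ].

**Lemma 10.** For all $R,r>0$ there is $\alpha>0$ such that every solution with $\kappa=0$, $\sup_{[0,1]}\|u\|\le R$ and $\|y\|_{L^3(0,1)}\le\alpha$ satisfies $\|u(1)\|\le r$.

*Proof.* Otherwise there are such solutions $u_n$ with $y_n\to0$ in $L^3$ and $\|u_n(1)\|>r$. They are bounded in $X_1$. So, along a subsequence, $u_n(t_n)\to u_*$ in $L^2$ for some times $t_n\le\frac12$.

By continuous dependence, the solution starting from $u_*$ has zero output on a short time interval. By Lemma 4, its extension by zero to $x>L$ is an $H^3$ solution of KdV for positive times. The Saut–Scheurer theorem gives $u_*=0$. Then (3) gives $u_n(1)\to0$, a contradiction. ∎

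### 6.2. Local phases

We may assume that $C_i$ increases to infinity. For $j\ge0$, let $i(j)$ be the largest $i$ with $C_i\le(1+j)C_1$. Then $i(j)\to\infty$.

A **local phase** starting at time $\tau$ applies the law of Lemma 9, with gain $K_{i(j)}$, on each period $I_j=[\tau+2j,\tau+2j+2]$. It stops at the first time $t$, in any period $I_j$, at which

$$
\|y\|_{L^3(\tau+2j,\,t)}=4^{-j}.
$$

**Lemma 11.** Put $\delta_0=1/(2C_1)$.

1. There is $B_0$ such that, throughout any local phase, $\|u(t)\|\le\|u(\tau)\|+B_0$ and $|\kappa(t)|\le B_0$.
2. If $\|u(\tau)\|\le\delta_0$, the phase never stops, and $\|u(t)\|+|\kappa(t)|\le C_\lambda e^{-\lambda(t-\tau)}\|u(\tau)\|$ for every $\lambda>0$.
3. If $\|u(\tau)\|\le R$, the phase either stops before a time $\tau+T(R)$ or never stops. In the latter case, $\|u(t)\|+|\kappa(t)|\le C_{\lambda,R}\,e^{-\lambda(t-\tau)}$ for every $\lambda>0$.

*Proof.* All estimates below hold up to the stopping time. The stopping rule gives

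$$
\|y\|_{L^3(I_j)}\le4^{-j},\qquad\|\kappa\|_{C^1(I_j)}\le C_1(1+j)4^{-j}.\tag{15}
$$

Part 1 follows from (3).

Let $n_j=\|u(\tau+2j)\|$, and suppose that $(1+J)C_1n_J\le1$ for some $J$. By induction, Lemma 9 applies in every period $j\ge J$ and gives

$$
n_{j+1}\le8^{-i(j)}n_j,\qquad
\sup_{I_j}\big(\|u\|+|\kappa|\big)+\|y\|_{L^3(I_j)}\le(1+j)C_1n_j.\tag{16}
$$

Since $i(j)\to\infty$, this decay is faster than any exponential.

For part 2, take $J=0$. Then $\|y\|_{L^3(I_j)}\le\frac12(1+j)8^{-j}<4^{-j}$, so the phase never stops.

For part 3, apply Lemma 10 on the first half of each period and (3) on the second half. By part 1 and (15), there is $J_0(R)$ such that $n_j\le1/C_1$ for $j\ge J_0(R)$. For such $j$, compare the solution on $I_j$ with the one obtained from the same state using the gain $K_1$. The two inputs differ by at most $C(1+j)4^{-j}$ in $C^1$, so

$$
n_{j+1}\le n_j/8+C(1+j)4^{-j}.
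$$

Hence $n_j\le C(R)2^{-j}$, and (16) holds from some $J=J(R)$ on. It gives $\|y\|_{L^3(I_j)}\le(1+j)8^{J-j}$. This is less than $4^{-j}$ for all $j$ beyond an index depending only on $R$, after which the phase cannot stop. The decay estimate follows from (16) and part 1. ∎

### 6.3. Proof of Theorem 1

The controller tries larger and larger bounds on the unknown state, a familiar device in switching adaptive control [FB]. It runs the sequence

$$
\text{local phase},\quad\text{reset }1,\quad\text{local phase},\quad\text{reset }2,\quad\dots
$$

and moves to the next phase only when the current one stops.

The resets are defined recursively, starting from $R_1=1+B_0$. Given $R_k$, let $\kappa_k$ on $[0,T_k]$ be the input from Corollary 3 for $(R_k,\delta_0)$. Choose $\Theta_k$ strictly larger than the supremum of $\|y\|_{L^3(0,T_k)}$ over the corresponding solutions.

**Reset $k$** applies $\kappa_k$. It stops after time $T_k$, or earlier if the $L^3$ norm of $y$ since its start reaches $\Theta_k$. By (3), whatever the state at its start, $\|u\|$ increases during this reset by at most a constant $B_k$. Set

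$$
R_{k+1}=R_k+B_k+B_0+1.
$$

This feedback uses only past values of $y$, and it depends only on $L$. Every phase has positive length, and the bounds $B_0,B_k$ exclude blow-up within a phase. So the closed-loop solution is uniquely determined, phase by phase.

By induction, at the start of reset $k$,

$$
\|u\|\le\|u_0\|+R_k-k.
$$

If $k\ge\|u_0\|$, this is at most $R_k$. The reset then runs to completion and ends with $\|u\|\le\delta_0$. By Lemma 11(2), the following local phase never stops.

Thus, for $\|u_0\|\le R$, there are at most $\lceil R\rceil$ resets. The solution is global, and $\|u\|+|\kappa|$ is bounded in terms of $R$. By Lemma 11(3), the final local phase starts before a time depending only on $R$, and

$$
\|u(t)\|+|\kappa(t)|\le C(\lambda,R)\,e^{-\lambda t}\qquad(t\ge0).
$$

If $\|u_0\|\ge\delta_0$, this is the required estimate, with constant $C(\lambda,R)/\delta_0$. If $\|u_0\|\le\delta_0$, Lemma 11(2) gives it directly. ∎

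## References

- [BÖ] A. Batal, T. Özsarı, *Output feedback stabilization of the linearized Korteweg–de Vries equation with right endpoint controllers*, arXiv:1804.05682.
- [CC] E. Cerpa, J.-M. Coron, *Rapid stabilization for a Korteweg–de Vries equation from the left Dirichlet boundary condition*, IEEE Trans. Automat. Control 58 (2013).
- [CG] T. Colin, J.-M. Ghidaglia, *An initial-boundary value problem for the Korteweg–de Vries equation posed on a finite interval*, Adv. Differential Equations 6 (2001).
- [Ch] M. Chapouly, *Global controllability of a nonlinear Korteweg–de Vries equation*, Commun. Contemp. Math. 11 (2009).
- [CRZ] E. Cerpa, I. Rivas, B.-Y. Zhang, *Boundary controllability of the Korteweg–de Vries equation on a bounded domain*, arXiv:1209.3543.
- [CSZ] R. Capistrano-Filho, S.-M. Sun, B.-Y. Zhang, *Initial boundary value problem for Korteweg–de Vries equation: a review and open problems*, arXiv:1810.02698.
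- [CT] J.-M. Coron, E. Trélat, *Global steady-state controllability of one-dimensional semilinear heat equations*, SIAM J. Control Optim. 43 (2004).
- [FB] M. Fu, B. R. Barmish, *Adaptive stabilization of linear systems via switching control*, IEEE Trans. Automat. Control 31 (1986).
- [H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
- [La] P. D. Lax, *Integrals of nonlinear equations of evolution and solitary waves*, Comm. Pure Appl. Math. 21 (1968).
- [MC] S. Marx, E. Cerpa, *Output feedback stabilization of the Korteweg–de Vries equation*, Automatica 87 (2018); arXiv:1609.06096.
- [Mi] R. M. Miura, *Korteweg–de Vries equation and generalizations I*, J. Math. Phys. 9 (1968).
- [N] H.-M. Nguyen, *Rapid and finite-time boundary stabilization of a KdV system* (2024).
- [P] A. F. Pazoto, *Unique continuation and decay for the Korteweg–de Vries equation with localized damping*, ESAIM COCV 11 (2005).
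- [RUZ] I. Rivas, M. Usman, B.-Y. Zhang, *Global well-posedness and asymptotic behavior of a class of initial-boundary-value problem of the Korteweg–de Vries equation on a finite domain*, arXiv:1010.4658.
- [RZ] L. Rosier, B.-Y. Zhang, *Global stabilization of the generalized Korteweg–de Vries equation posed on a finite domain*, SIAM J. Control Optim. 45 (2006).
- [SS] J.-C. Saut, B. Scheurer, *Unique continuation for some evolution equations*, J. Differential Equations 66 (1987).
- [X] S. Xiang, *Small-time local stabilization for a Korteweg–de Vries equation*, Systems Control Lett. 111 (2018).
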